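\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\H}{\mathbf{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\N}{\mathbf{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sM}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Der}{Der}
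\DeclareMathOperator{\End}{End}

\title[Generic automorphisms of free algebras]{Generic automorphisms of free algebras in finitely generated Mal'cev varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\A$ be a finite simple non-abelian group and let $\F$ be the free group of countable rank in the variety generated by $\A$. Mayr and Ru\v{s}kuc asked whether $\Aut\F$ has ample generics. We show that the answer depends on $\A$ and determine it for all but finitely many $\A$. For the alternating group of degree $n$, for instance, $\Aut\F$ has ample generics if $n\le 9$, while all its conjugacy classes are meagre if $n\ge10$. The positive part holds for a class of Mal'cev varieties that includes Boolean algebras, and so extends Kwiatkowska's theorem on the homeomorphism group of the Cantor space. Both parts rest on a description of $\F$ as a Fra\"iss\'e limit of finite projective algebras.
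\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the automorphism group of the free algebra $\F$ of countable rank in the variety generated by a finite Mal'cev algebra $\A$. We characterize the tuples in $\F$ that extend to a free basis. We then show that two opposite behaviours occur, already among finite simple groups: for some $\A$ the group $\Aut\F$ has ample generics, and for others it does not have a single generic element.

We begin with the background. An algebra is \emph{Mal'cev} if it has a term $m$ with $m(x,y,y)=x=m(y,y,x)$. Our references for general algebra and for commutator theory are \cite{BS} and \cite{FM}.

The automorphism group $G$ of a countable structure is a Polish group under pointwise convergence. It has \emph{ample generics} if, for every $n$, its action on $G^n$ by simultaneous conjugation has a comeagre orbit. This notion goes back to Hodges, Hodkinson, Lascar and Shelah \cite{HHLS} and to Kechris and Rosendal \cite{KR}. It implies that every subgroup of index less than $2^{\aleph_0}$ is open (the \emph{small index property}), and that every homomorphism from $G$ to a separable group is continuous \cite{KR}.

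Bryant and Evans \cite{BE} used generics to prove the small index property for relatively free groups whose automorphisms can be approximated by automorphisms of free factors of finite rank. Bryant and Roman'kov \cite{BR} extended this to other algebras. Such approximation fails in the variety generated by a finite simple non-abelian group (see \cite{BE,BG}), and Bryant and Evans asked whether its free group nevertheless has the small index property. The approximation also fails for Boolean algebras, where Kwiatkowska \cite{Kw} obtained ample generics by other means.

For a finite simple non-abelian Mal'cev algebra $\A$, Mayr and Ru\v{s}kuc \cite{MR1} described $\F$ in terms of a filtered Boolean power of $\A$ and the free algebra of a smaller variety. In \cite{MR2} they proved that the automorphism group of this filtered Boolean power has ample generics. They asked whether the same holds for $\Aut\F$ \cite[Section 7]{MR2}. Our first result answers this.

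\begin{thm}\label{thm:simple}
Let $\A$ be a finite simple non-abelian group which is alternating, or of Lie type with field parameter $q\ge4$, or of Lie type with twisted rank at least $10$. Let $\F$ be the free group of countable rank in the variety generated by $\A$.
\begin{enumerate}
\item If $\A$ is alternating of degree at most $9$, or is one of $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$, ${}^2B_2(q)$, ${}^2G_2(q)$, $G_2(q)$, ${}^3D_4(q)$, then $\Aut\F$ has ample generics.
\item In all other cases every conjugacy class of $\Aut\F$ is meagre.
\end{enumerate}
\end{thm}

By the classification of finite simple groups, the hypothesis excludes only finitely many groups. We deduce Theorem~\ref{thm:simple} in Section~\ref{sec:simple} from a general result, which needs two more definitions.

A variety is \emph{uniform} if, for every congruence of a finite member, all classes have the same size. Varieties of groups, loops, quasigroups and rings, with or without further operations, are uniform.

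For a finite Mal'cev algebra $\K$ let $\nu(\K)$ be the number of non-abelian factors in a maximal chain of congruences. For a group this is the number of non-abelian chief factors. We call a Mal'cev variety \emph{thin} if each of its finite subdirectly irreducible members $\H$, with monolith $\mu$ and centralizer $(0:\mu)$, satisfies one of the following:
\begin{itemize}
\item[(T1)] $\mu$ is abelian and $\nu(\H/(0:\mu))\le1$;
\item[(T2)] $\mu$ is non-abelian and $\nu(\K)\le1$ for all subalgebras $\K\le\H$;
\item[(T3)] $\H$ is simple non-abelian and $\nu(\K)\le2$ for all $\K\le\H$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\A$ be a non-trivial finite Mal'cev algebra generating a uniform variety $V$, and let $\F$ be free of countable rank in $V$.
\begin{enumerate}
\item\label{it:ample} If $V$ is thin, then $\Aut\F$ has ample generics.
\item\label{it:meagre} If $\A$ is a group and some subgroup of $\A$ has a non-abelian chief factor that is not simple, then every conjugacy class of $\Aut\F$ is meagre.
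\end{enumerate}
\end{thm}

We prove \eqref{it:meagre} in Section~\ref{sec:meagre} and \eqref{it:ample} in Section~\ref{sec:ample}.

\begin{exa}
If $\nu(\K)\le1$ for all $\K\le\A$, then $V$ is thin by (C3) below. This applies to the two-element Boolean algebra, for which Theorem~\ref{thm:main}\eqref{it:ample} is Kwiatkowska's theorem, and to the alternating group $A_5$. On the other hand, part \eqref{it:meagre} applies to $A_5\wr C_2$.
\end{exa}

Both parts require a supply of automorphisms of $\F$. A \emph{lifting problem} for a homomorphism $f\colon\C\to\P$ consists of an epimorphism (that is, a surjective homomorphism) $\pi\colon\K\to\K'$ of finite algebras in $V$ and homomorphisms $u\colon\C\to\K$, $v\colon\P\to\K'$ with $\pi u=vf$. A \emph{solution} is a homomorphism $w\colon\P\to\K$ with $wf=u$ and $\pi w=v$. We call $f$ \emph{smooth} if all its lifting problems have solutions.

\begin{thm}\label{thm:Flim}
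Let $V$ and $\F$ be as in Theorem~\ref{thm:main}, and let $\C,\P$ be finite projective algebras in $V$.
\begin{enumerate}
\item\label{it:ext} For smooth $u\colon\C\to\F$ and $f\colon\C\to\P$ there is a smooth $v\colon\P\to\F$ with $vf=u$.
\item\label{it:hom} For smooth $u,v\colon\C\to\F$ there is $\alpha\in\Aut\F$ with $\alpha u=v$.
\end{enumerate}
\end{thm}

Thus $\F$ is the Fra\"iss\'e limit of finite projective algebras along smooth maps. In particular, a $k$-tuple in $\F$ extends to a free basis if and only if the corresponding map from the free algebra of rank $k$ is smooth. The proof is in Section~\ref{sec:Flim}.

Several ideas come from elsewhere. The constructions of Section~\ref{sec:chain} are versions of Gasch\"utz' crowns \cite{Ga} and of Frattini covers, and Theorem~\ref{thm:Flim} is in the spirit of Iwasawa's characterization of free profinite groups (see \cite{FJ} for both). The link between generic actions and isolated subshifts is due to Hochman \cite{Ho} and Doucha \cite{Do}. The labelling in Section~\ref{sec:ample} adapts the one by which Doucha reproved Kwiatkowska's theorem.

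Some cases are not decided here. Theorem~\ref{thm:simple} omits the sporadic groups and finitely many groups with $q\le3$. The two conditions in Theorem~\ref{thm:main} do not exhaust all finite groups, and we do not treat varieties that are not uniform.

\section{Preliminaries}

\subsection{Notation}
Throughout, $V$ is a uniform variety generated by a finite Mal'cev algebra $\A$, and all algebras belong to $V$. A \emph{section} is a quotient of a subalgebra. The algebra $\F$ is free on $x_1,x_2,\dots$, and $\F_k:=\langle x_1,\dots,x_k\rangle$ for $k\ge1$. Maps are composed from right to left. We write $\Epi(\P,\H)$ for the set of epimorphisms from $\P$ to $\H$.

\subsection{Congruences and modules}
Let $\Q$ be a finite algebra. A \emph{$\Q$-module} $M$ is a family of abelian groups $(M_a)_{a\in Q}$ whose disjoint union carries an algebra $M\rtimes\Q\in V$, such that the projection to $\Q$ is a homomorphism and the operations are additive on all products $M_{a_1}\times\dots\times M_{a_r}$. The Mal'cev term acts on each $M_a$ as $x-y+z$. Hence a subalgebra of $M\rtimes\Q$ that maps onto $\Q$ is, fibre by fibre, a coset of a submodule.

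Given $\xi\colon\P\to\Q$, we may pull $M$ back to a $\P$-module. If $\xi$ is onto, this changes neither its submodules nor its endomorphisms. The lifts of $\xi$ to $M\rtimes\Q$ are the \emph{derivations}. They form an abelian group $\Der(\P,M)$. If $M$ is simple, this is a vector space over the finite field $\End M$.

We use the following standard facts about finite algebras in $V$.
\begin{itemize}
\item[(C1)] Let $\mu$ be a minimal congruence of $\K$, and let $\rho$ be maximal with $\rho\wedge\mu=0$. Then $\K/\rho$ is subdirectly irreducible with monolith $(\mu\vee\rho)/\rho$, which is abelian if and only if $\mu$ is. Moreover $\K\to\K/\mu$ is a pullback of $\K/\rho\to\K/(\mu\vee\rho)$.
\item[(C2)] If $\K/\rho$ has a non-abelian monolith and $\rho\ge\rho_1\wedge\dots\wedge\rho_r$, then $\rho\ge\rho_i$ for some $i$. If $\nu(\K)=1$, then there is exactly one $\rho$ for which $\K/\rho$ has a non-abelian monolith, and this $\rho$ is solvable.
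\item[(C3)] If $\H$ has monolith $\mu$, then $\H/(0:\mu)$ is a section of $\A$ \cite[Theorem 10.1]{FM}.
\item[(C4)] Let $\H$ have an abelian monolith $\mu$, and let $\Q:=\H/(0:\mu)$. There is a simple $\Q$-module $M$ such that $M\rtimes\Q$ has a self-centralizing monolith and the following holds. For every $w\colon\P\to\H$, the homomorphisms congruent to $w$ modulo $\mu$ correspond bijectively, and naturally in $\P$, to the elements of $\Der(\P,M)$. Explicitly, $M\rtimes\Q=\H(\mu)/\Delta_{\mu,(0:\mu)}$; see \cite[Chapters 9, 10]{FM}.
\end{itemize}

We call the algebras $M\rtimes\Q$ from (C4) \emph{primitive of abelian type}. Finite algebras with a non-abelian monolith are \emph{primitive of non-abelian type}. For a primitive $\H$ we always write $\pi\colon\H\to\Q$ for the quotient by the monolith. There are only finitely many primitive algebras in $V$, by (C3) and because $M\rtimes\Q$ has $|Q|+1$ generators.

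\subsection{Smooth homomorphisms}
Smooth maps are closed under composition and pushout. Smooth maps with finite domain are injective, as one sees by taking $\K=\C$ and $\K'$ trivial. The inclusions $\F_k\to\F_l\to\F$ are smooth, and a map into $\F_l$ is smooth if and only if it is smooth as a map into $\F$.

We call $f$ \emph{weakly smooth} if every lifting problem with $\ker\pi$ abelian has a solution, and \emph{\'etale} if every such problem has exactly one solution. By induction the same then holds whenever $\ker\pi$ is solvable.

\begin{lem}\label{lem:crit}
Let $f\colon\C\to\P$ be a homomorphism of finite algebras.
\begin{enumerate}
\item\label{it:c1} $\P$ is projective if, for every finite $\H$ with monolith $\mu$, every epimorphism $\P\to\H/\mu$ lifts to $\H$.
\item\label{it:c2} If $\P$ is projective, then $f$ is weakly smooth (\'etale) if and only if $\Der(\P,M)\to\Der(\C,M)$ is surjective (bijective) for every primitive $M\rtimes\Q$ and every epimorphism $\P\to\Q$.
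\item\label{it:c3} If $f$ is weakly smooth, then it is smooth provided that it solves the lifting problems in which $\pi\colon\H\to\Q$ is primitive of non-abelian type and $v$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
Take a lifting problem of the relevant kind without a solution, or with two solutions in the \'etale case, with $|K|$ minimal. Lifting in two steps, we may assume that $\ker\pi$ is a minimal congruence. Then $v$ is onto, for otherwise we could replace $\K$ by $\pi^{-1}(v(\P))$. By (C1), $\K$ is subdirectly irreducible. This gives \eqref{it:c3}, and the same argument without $\C$ gives \eqref{it:c1}.

For \eqref{it:c2} lift $v$ to some $w\colon\P\to\K$. By (C4), $u$ differs from $wf$ by an element of $\Der(\C,M)$, and the solutions correspond to its preimages in $\Der(\P,M)$.
\end{proof}

\subsection{Generics}\label{sec:generics}
Let $G:=\Aut\F$, and let $G_k$ be the pointwise stabilizer of $\F_k$. The conjugation action of $G$ on $G^n$ is topologically transitive. Indeed, for $g,g'\in G^n$ consider $g*g'$ on the free product $\F*\F$ in $V$. For each $l$ there are isomorphisms $\F*\F\to\F$ which are the identity on the copy of $\F_l$ in the first, respectively the second, factor. For large $l$ they turn $g*g'$ into two conjugate tuples close to $g$ and $g'$.

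A criterion of Rosendal \cite[Proposition 3.2]{BMT} therefore reads as follows.

\begin{lem}\label{lem:Ros}
$G$ has a comeagre orbit on $G^n$ provided the following holds. For every $k$, every non-empty open $U\subseteq G^n$ contains a non-empty open $U'$ such that, for any non-empty open $U_1,U_2\subseteq U'$, some element of $U_1$ is conjugate under $G_k$ to an element of $U_2$.
\end{lem}

\section{A chain of subvarieties}\label{sec:chain}

List the sections of $\A$ in order of increasing size. The initial segments of this list generate a finite chain of varieties from the trivial one up to $V$. We argue by induction along this chain. So from now on $W\subsetneq V$ denotes a \emph{step}, that is, two consecutive members.

Then $V$ is generated by $W$ and one section $\H\notin W$ all of whose proper sections lie in $W$. This $\H$ is subdirectly irreducible, and we call the step \emph{abelian} or \emph{non-abelian} according to its monolith. By (C2) and (C3), every primitive algebra of non-abelian type occurs as the algebra $\H$ of some step.

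The \emph{reduction} $\bar\P=\P/\theta_\P$ of $\P\in V$ is its largest quotient in $W$. Reduction preserves projectivity, smoothness and weak smoothness. A lifting problem with $\K\in W$ depends only on the reductions.

\subsection{Non-abelian steps}
Let $\D\in W$ be finite. Let $\Sigma$ be a finite set with a free action of $\Aut\H$ and an equivariant map $\Sigma\to\Epi(\D,\Q)$, $\sigma\mapsto\xi_\sigma$. Let $\D[\Sigma]$ be the subalgebra of $\D\times\H^\Sigma$ consisting of the pairs $(a,y)$ such that $y$ is equivariant and $\pi(y(\sigma))=\xi_\sigma(a)$ for all $\sigma$.

\begin{lem}\label{lem:nonab}
In a non-abelian step the following hold.
\begin{enumerate}
\item\label{it:n1} $\H$ is the only finite subdirectly irreducible algebra in $V\setminus W$.
\item\label{it:n2} The reduction of $\D[\Sigma]$ is $\D$, and the coordinate projections identify $\Sigma$ with $\Epi(\D[\Sigma],\H)$.
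\item\label{it:n3} Every finite $\P\in V$ is naturally isomorphic to $\bar\P[\Epi(\P,\H)]$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:n1} In $\F_k$ we have $\theta\wedge\rho_1\wedge\dots\wedge\rho_r=0$, where $\theta=\theta_{\F_k}$ and the $\rho_i$ are the kernels of the epimorphisms onto $\H$. Since $\Q\in W$, every prime quotient below $\theta$ is projective to the monolith of some $\F_k/\rho_i$, and so is non-abelian. Hence a subdirectly irreducible quotient of $\F_k$ outside $W$ has a non-abelian monolith. By (C2) it is isomorphic to $\H$.

\eqref{it:n2} The kernel of $\D[\Sigma]\to\D$ is a join of minimal congruences, one for each orbit in $\Sigma$. The quotient by the centralizer of each of them is $\H\notin W$, so they all lie below $\theta_{\D[\Sigma]}$. The second assertion follows from (C2).

\eqref{it:n3} The natural map is injective by \eqref{it:n1}. Let $\rho_1,\dots,\rho_r$ be the distinct kernels of epimorphisms $\P\to\H$. By (C2) we have $\theta_\P\wedge\bigwedge_{j\ne i}\rho_j\not\le\rho_i$. By permutability we can therefore vary the $i$-th coordinate of an element throughout its monolith class while keeping the others fixed. Hence the map is onto.
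\end{proof}

\subsection{Abelian steps}
In an abelian step every $\theta_\P$ is abelian, since this holds for free algebras and passes to quotients. Hence $\Q\in W$ for every primitive algebra, and all primitive algebras of non-abelian type lie in $W$.

For finite $\D\in W$, consider the $\D$-modules obtained from a primitive $M\rtimes\Q\notin W$ and an epimorphism $\D\to\Q$. Let $\sM(\D)$ be a set of representatives of their isomorphism types. For $r\ge1$ put
\[ \D^\flat:=\Bigl(\bigoplus_{M\in\sM(\D)}M^r\Bigr)\rtimes\D. \]
A lift of a homomorphism $\K\to\D$ to $\D^\flat$ amounts to an $r$-tuple in $\Der(\K,M)$ for each $M\in\sM(\D)$.

\begin{lem}\label{lem:ab}
In an abelian step the following hold.
\begin{enumerate}
\item\label{it:a1} For $M\in\sM(\D)$, the $r$ coordinate projections form a basis of $\Der(\D^\flat,M)$ modulo $\Der(\Q,M)$.
\item\label{it:a2} A lift to $\D^\flat$ of an epimorphism $\K\to\D$ is onto if each of its $r$-tuples is linearly independent modulo $\Der(\Q,M)$.
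\item\label{it:a3} If $\D$ is projective in $W$, there is an epimorphism $\P\to\D^\flat$ with $\P$ finite and projective in $V$, such that $\bar\P=\D$ and $\Der(\P,M)=\Der(\D^\flat,M)$ for all $M\in\sM(\D)$.
\end{enumerate}
\end{lem}

\begin{proof}
The image of a derivation $\D\to M\rtimes\Q$ lies in $W$, so it is a coset of the zero submodule. Thus $\Der(\D,M)=\Der(\Q,M)$.

\eqref{it:a1} A derivation of $\D^\flat$ is the sum of a derivation of $\D$ and a module homomorphism. Now apply Schur's Lemma.

\eqref{it:a2} Otherwise the image is a coset of a proper submodule, which is annihilated by a non-zero homomorphism to some $M$. This gives a non-trivial linear combination of the corresponding $r$-tuple that lies in $\Der(\D,M)$.

\eqref{it:a3} Take a projective $\P$ of least size with an epimorphism onto $\D^\flat$. No proper subalgebra $\P'$ maps onto $\D^\flat$: otherwise there is a map $\P\to\P'$ over $\D^\flat$, and the image of an idempotent power of it is a smaller projective algebra. Consequently $\P\to\D^\flat$ does not factor through an epimorphism onto a proper split extension of $\D^\flat$.

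Applied to $M\rtimes\D^\flat$, this shows that every derivation of $\P$ factors through $\D^\flat$. The reduction of $\D^\flat$ is $\D$ by the choice of $\sM(\D)$. So $\P$ maps onto $\D^\flat\times_\D\bar\P$, which splits over $\D^\flat$ because $\D$ is projective in $W$. Hence $\bar\P=\D$.
\end{proof}

\section{The free algebra as a Fra\"iss\'e limit}\label{sec:Flim}

The following lemma is the only place where we use uniformity.

\begin{lem}\label{lem:lift}
Let $W\subsetneq V$ be a step, and let $f\colon\F_k\to\P$ be smooth with $\P$ finite. Let $\bar e\colon\bar\P\to\bar\F$ be smooth in $W$ such that $\bar e\bar f$ is the inclusion. Then $\bar e$ is the reduction of a smooth $e\colon\P\to\F$ such that $ef$ is the inclusion.
\end{lem}

\begin{proof}
We construct $e\colon\P\to\F_l$ for large $l$. By Lemma~\ref{lem:crit}, smoothness only has to be checked for primitive algebras outside $W$.

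\emph{Case 1: the step is non-abelian.} Let $c\ge2$ be the size of the monolith classes of $\H$. Fix $\xi\in\Epi(\F_l,\Q)$ and a lift $u_0\colon\F_k\to\H$ of $\xi|_{\F_k}$. There are $c^{l-k}$ lifts of $\xi$ that extend $u_0$. By uniformity, a proper subalgebra of $\H$ that maps onto $\Q$ meets every class in at most $c-1$ elements. So at least $c^{l-k}-2^{|H|}(c-1)^{l-k}$ of these lifts are onto.

On the other hand, the set of lifts $u\colon\P\to\H$ of $\xi\bar e$ with $uf=u_0$ is non-empty, as $f$ is smooth, and its size is bounded independently of $l$. The group $\Aut\H$ acts freely on $\Epi(\F_l,\H)$. Hence for large $l$ there is an equivariant map $\eta\mapsto u_\eta$ which, for every $(\xi,u_0)$, sends the surjective lifts $\eta$ onto this set of lifts $u$.

By Lemma~\ref{lem:nonab}\eqref{it:n3} there is $e\colon\P\to\F_l$ with reduction $\bar e$ and $\eta e=u_\eta$ for all $\eta$. Then $ef$ is the inclusion, and $e$ solves the required lifting problems for $\H$.

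\emph{Case 2: the step is abelian.} Let $r$ bound the dimension of $\Der(\P,M)$ for all primitive $M\rtimes\Q$ and all maps $\P\to\Q$. For $M\in\sM(\bar\F_l)$ all fibres $M_a$ are non-zero by uniformity. So the derivations of $\F_l$ that vanish on $\F_k$ form a space of dimension at least $l-k$. For large $l$ we can choose $r$ of them that are independent modulo $\Der(\Q,M)$. By Lemma~\ref{lem:ab}\eqref{it:a2} these choices define an epimorphism $p\colon\F_l\to\bar\F_l^\flat$.

Define a lift $e^\flat\colon\P\to\bar\F_l^\flat$ of $\bar e$ by $r$-tuples that span the derivations of $\P$ vanishing on $f(\F_k)$. Then $e^\flat f=p|_{\F_k}$. Since $f$ is smooth, there is $e\colon\P\to\F_l$ such that $pe=e^\flat$ and $ef$ is the inclusion. The image of $\Der(\F_l,M)\to\Der(\P,M)$ contains all derivations vanishing on $f(\F_k)$, and it maps onto $\Der(\F_k,M)$. So it is all of $\Der(\P,M)$.
\end{proof}

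\begin{proof}[Proof of Theorem~\ref{thm:Flim}]
\eqref{it:ext} Choose $k$ with $u(\C)\le\F_k$. Both $\F_k$ and $\P$ map smoothly to the pushout $\F_k*_\C\P$. So we may assume that $\C=\F_k$ and that $u$ is the inclusion. This case follows from Lemma~\ref{lem:lift} by induction along the chain.

\eqref{it:hom} Choose $k_1$ with $u(\C)\le\F_{k_1}$. By \eqref{it:ext} there is a smooth $\alpha_1\colon\F_{k_1}\to\F_{k_2}$ with $k_2>k_1$ and $\alpha_1u=v$. Repeatedly applying \eqref{it:ext}, we obtain $k_2<k_3<\cdots$ and smooth maps $\alpha_i\colon\F_{k_i}\to\F_{k_{i+1}}$ such that each $\alpha_{i+1}\alpha_i$ is an inclusion. The union of $\alpha_1,\alpha_3,\dots$ is the required automorphism.
\end{proof}

\begin{cor}\label{cor:dense}
Let $\F'$ be the free algebra of countable rank in a non-trivial member of the chain. The natural map $\Aut\F\to\Aut\F'$ sends the pointwise stabilizer of $x_1,\dots,x_k$ onto a dense subgroup of the corresponding stabilizer. In particular, preimages of meagre sets are meagre.
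\end{cor}

\begin{proof}
It suffices to treat one step. Apply Lemma~\ref{lem:lift} with $\P=\F_l$ and $\bar e$ the restriction of a given automorphism, and then Theorem~\ref{thm:Flim}\eqref{it:hom}. It follows that non-empty open sets have somewhere dense images, which gives the last assertion.
\end{proof}

\section{Meagre conjugacy classes}\label{sec:meagre}

We identify $\Hom(\F,\H)$ with the Cantor space $H^{\mathbb N}$.

\begin{lem}\label{lem:homeo}
Let $W\subsetneq V$ be a non-abelian step with algebra $\H$. Let $\Omega\subseteq\Hom(\F,\H)$ be a clopen set of epimorphisms whose translates under $\Aut\H$ are pairwise disjoint. Let $\varphi$ be a homeomorphism of $\Omega$ with $\pi\varphi(\eta)=\pi\eta$ for all $\eta$.

Then there is $\alpha\in\Aut\F$ with $\eta\alpha=\varphi(\eta)$ for all $\eta\in\Omega$. If $\varphi$ preserves restrictions to $\F_l$, then $\alpha$ fixes $\F_l$ pointwise.
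\end{lem}

\begin{proof}
Extend $\varphi$ equivariantly to the translates of $\Omega$, and by the identity elsewhere. Fix $i$. By compactness there is $k\ge i$ such that membership in $\Omega$ and the value $\varphi(\eta)(x_i)$ depend only on $\eta|_{\F_k}$, and such that every $\eta\in\Omega$ maps $\F_k$ onto $\H$.

By Lemma~\ref{lem:nonab}\eqref{it:n3} there is $\alpha(x_i)\in F_k$ with the same reduction as $x_i$ such that $\eta(\alpha(x_i))=\varphi(\eta)(x_i)$ whenever $\eta(\F_k)=\H$. For all other $\eta$ both sides equal $\eta(x_i)$. This defines an endomorphism $\alpha$. Elements of $\F$ are determined by their reductions and their images in $\H$. Hence $\varphi^{-1}$ yields the inverse of $\alpha$, and the last assertion follows as well.
\end{proof}

The idea of the next proof is that a homomorphism into $\S\times\S$ is a pair of homomorphisms into $\S$. So linearly many orbit patterns in $\S$ give quadratically many in $\S\times\S$. If $\S\times\S$ lies in a chief factor, small perturbations can select almost any subset of these patterns. That is too many possibilities for a single automorphism.

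\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:meagre}]
By assumption $\A$ has a section $\H$ with a unique minimal normal subgroup $\N=\S^r$, where $\S$ is simple non-abelian and $r\ge2$. Then $\Q=\H/\N$ is non-trivial. By Corollary~\ref{cor:dense} we may assume that $\H$ is the algebra of the last step of the chain. The group $\S$ is the algebra of an earlier step.

Fix an epimorphism $\tau=(\tau_1,\dots,\tau_r)\colon\F_k\to\N$ and put $x:=x_{k+1}$. The maps $\tau_1,\tau_2$ have different kernels. For $j=1,2$ let
\[ \Omega_j:=\{\eta\in\Hom(\F,\S):\eta|_{\F_k}=\tau_j\}. \]
Let $O$ be the open set of all $g\in G_k$ such that
\begin{equation}\label{eq:O}
\{\eta\in\Omega_j:\eta(x)=1\}\subsetneq\{\eta\in\Omega_j:\eta(gx)=1\}\quad\text{for }j=1,2.
\end{equation}
Then $O\ne\emptyset$, by Lemma~\ref{lem:homeo} for $\S$ and $\Omega_1\cup\Omega_2$, followed by Corollary~\ref{cor:dense}.

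Suppose that some conjugacy class of $G$ is not meagre. The conjugates of $O$ form a dense open set by Section~\ref{sec:generics}, so the class contains some $g\in O$. As $G_{k+1}$ has countable index, the set of $G_{k+1}$-conjugates of $g$ is somewhere dense. It is therefore dense in a neighbourhood
\[ U:=\{h\in G:h|_{\F_l}=g|_{\F_l}\} \]
of $g$, where $l>k$. Choose $l'\ge l$ with $g(\F_l)\le\F_{l'}$.

Let $L\ge2$. For $h\in U$ and $\xi\in\Hom(\F,\Q)$ define
\[ I(h,\xi):=\bigl\{(\eta(h^ix))_{0\le i\le L}:\eta\in\Hom(\F,\H),\ \pi\eta=\xi,\ \eta|_{\F_k}=\tau\bigr\}. \]
For every $h\in U$ some element of $G_{k+1}$ maps $(g^ix)_{i\le L}$ to $(h^ix)_{i\le L}$. Hence the family
\[ \mathcal I:=\{I(h,\xi):\xi\in\Hom(\F,\Q)\} \]
does not depend on $h\in U$. We estimate its size in two ways.

\begin{claim}\label{cl:upper}
$|\mathcal I|\le|Q|^{l'L}$.
\end{claim}

\begin{proof}
Let $\D_L$ be the algebra freely generated by $L$ copies $e_i\colon\F_{l'}\to\D_L$ subject to $e_{i+1}(a)=e_i(ga)$ for $a\in F_l$ and $i<L$. It is an iterated pushout of smooth maps. So $\D_L$ is projective, and $e_1$ and the two natural maps $\D_{L-1}\to\D_L$ are smooth.

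By Theorem~\ref{thm:Flim} there are a smooth $u\colon\D_L\to\F$ with $ue_1$ the inclusion, and $h\in G$ with $hue_i=ue_{i+1}$ for $i<L$. Then $h\in U$, and $h^ix\in u(D_L)$ for $i\le L$. Since $u$ is smooth, $I(h,\xi)$ depends only on $\xi u$. The claim follows because $\D_L$ has $l'L$ generators.
\end{proof}

Consider the directed graph whose vertices are the homomorphisms $\F_l\to\N$ extending $\tau$. Its edges are the pairs $(\eta|_{\F_l},\eta g|_{\F_l})$ for $\eta\colon\F_{l'}\to\N$ extending $\tau$. The edge set $E$ does not depend on $L$.

\begin{claim}\label{cl:lower}
$|\mathcal I|\ge2^{L^2-|E|L}$.
\end{claim}

\begin{proof}
The \emph{trace} of a path with $L$ edges is the sequence of values of its vertices at $x$. By \eqref{eq:O} the sets $\{\eta\in\Omega_j:\eta(g^ix)=1\}$ increase strictly with $i$. So each of $\Omega_1,\Omega_2$ yields at least $L$ sequences $(\eta(g^ix))_{i\le L}$. The coordinates of a homomorphism into $\N$ are independent, so there are at least $L^2$ traces.

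As $g$ is invertible, every vertex has an incoming and an outgoing edge. So there is a set $Y_0$ of at most $|E|L$ paths that uses every edge in every position. It suffices to show that, for every set of paths $Y\supseteq Y_0$, the set of traces of $Y$ belongs to $\mathcal I$.

Identify $\F$ with $\F*\langle y_j:j\in\mathbb Z\rangle$, for new free generators $y_j$, by an isomorphism fixing $\F_{l'}$. Let $h_0$ act as $g$ on the first factor and map $y_j$ to $y_{j+1}$. Then $h_0\in U$. Let $\xi\colon\F\to\Q$ be an epimorphism that is trivial on the first factor and on almost all $y_j$. The epimorphisms $\xi_i:=\xi h_0^i$ are pairwise distinct and trivial on $\F_{l'}$.

Let $\Lambda_i$ be the Cantor set of all lifts of $\xi_i$ to $\H$ that extend $\tau$. Then $\eta\mapsto\eta h_0$ is a homeomorphism from $\Lambda_i$ to $\Lambda_{i+1}$. The value of $(\eta|_{\F_l},\eta g|_{\F_l})$ partitions $\Lambda_i$ into non-empty clopen sets $\Lambda_i(e)$ for $e\in E$. Since $Y\supseteq Y_0$, we can choose homeomorphisms
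\[ \psi_i\colon Y\times2^\omega\to\Lambda_i\qquad(0\le i<L) \]
which map the points whose path has the edge $e$ in position $i$ onto $\Lambda_i(e)$. For $0<i<L$ define a homeomorphism $\varphi$ of $\Lambda_i$ by
\[ \varphi(\psi_{i-1}(z)h_0):=\psi_i(z). \]
It preserves restrictions to $\F_l$, as both sides restrict to the $i$-th vertex of the path of $z$.

Choose disjoint clopen neighbourhoods of $\xi_1,\dots,\xi_{L-1}$ consisting of epimorphisms that are trivial on $\F_l$. Let $\Omega$ be the set of those lifts of their members that extend $\tau$. Using a bijection $H\to Q\times N$ over $Q$ in each coordinate, extend $\varphi$ to $\Omega$ so that it acts in the same way on all fibres over each neighbourhood.

Every member of $\Omega$ is onto. The translates of $\Omega$ are disjoint, because $\N$ has trivial centralizer and so only the identity automorphism of $\H$ fixes $\N$ pointwise. Let $\alpha$ be given by Lemma~\ref{lem:homeo} and put $h:=h_0\alpha\in U$. Then $\psi_0(z)h^i=\psi_i(z)$ for $i<L$, and $\psi_0(z)h^L$ restricts to the last vertex of the path of $z$. Hence $I(h,\xi)$ is the set of traces of $Y$.
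\end{proof}

For large $L$, Claims~\ref{cl:upper} and~\ref{cl:lower} contradict each other.
\end{proof}

\section{Ample generics}\label{sec:ample}

Throughout this section $V$ is thin and $n\ge1$ is fixed.

\subsection{Systems}
Let $\Delta:=\{\pm1,\dots,\pm n\}$. A \emph{system} $\sS$ consists of finite projective algebras $\C$ (the \emph{vertex algebra}) and $\P_1,\dots,\P_n$, together with homomorphisms $s_d\colon\C\to\P_{|d|}$ for $d\in\Delta$. It is \emph{smooth} if all $s_d$ are. A \emph{morphism} of systems is a family of homomorphisms commuting with the maps $s_d$.

In the Cayley tree of the free group of rank $n$, one edge leaves each vertex in each direction $d\in\Delta$. Seen from its other end, this edge has direction $-d$. A \emph{configuration} $\eta$ of $\sS$ in $\K$ assigns to each vertex $v$ a homomorphism $\eta_v\colon\C\to\K$, and to each edge $e$ a homomorphism $\eta_e\colon\P_{|d|}\to\K$, such that $\eta_es_d=\eta_v$ whenever $e$ leaves $v$ in direction $d$.

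Configurations can be restricted along morphisms. If $\sS$ is smooth, $\K\to\K'$ is onto and $\xi$ is a configuration in $\K'$, then any lift of $\xi$ to $\K$ on a subtree extends, edge by edge, to the whole tree.

We call $\sS$ \emph{good} if the following hold for all $d\in\Delta$ and all primitive $\H$ of non-abelian type.
\begin{itemize}
\item[(G1)] $s_d$ is smooth and \'etale.
\item[(G2)] If $\eta\colon\P_{|d|}\to\H$ is onto, then so is $\eta s_d$.
\item[(G3)] There is an $\Aut\H$-invariant labelling $\lambda\colon\Epi(\C,\H)\to\Delta\cup\{0\}$, independent of $d$, such that:
\begin{itemize}
\item[(a)] for $\eta\in\Epi(\P_{|d|},\H)$ exactly one of $\lambda(\eta s_d)=d$ and $\lambda(\eta s_{-d})=-d$ holds;
\item[(b)] if $\lambda(\sigma)\ne d$, there is exactly one $\eta$ with $\eta s_d=\sigma$;
\item[(c)] if $\lambda(\sigma)=d$, there is $\eta$ with $\eta s_d=\sigma$ and $\lambda(\eta s_{-d})=0$.
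\end{itemize}
\end{itemize}
We picture the label $d$ as an arrow in direction $d$, and call a vertex with label $0$ a \emph{centre}. By (a) all arrows point towards a centre if there is one. By (b) the configuration is then determined by its value at the centre.

\begin{lem}\label{lem:images}
Let $\eta$ be a configuration of a good system in a finite algebra.
\begin{enumerate}
\item\label{it:i1} If $\nu\le1$ for the images of all $\eta_e$, then all $\eta_e$ and $\eta_v$ have the same image.
\item\label{it:i2} If $\nu\le2$ for the images of all $\eta_e$, then one of these images contains all the others.
\end{enumerate}
More precisely, if $\zeta\colon\P_{|d|}\to\K$ is onto and $\nu(\K)\le1$, then $\zeta s_d$ is onto.
\end{lem}

\begin{proof}
Let $\zeta\colon\P_{|d|}\to\K$ be onto, and suppose that the image $\D$ of $\zeta s_d$ is proper. Take a quotient $\K_1$ of $\K$ of least size in which the image $\D_1$ of $\D$ is still proper, and let $\zeta_1\colon\P_{|d|}\to\K_1$ be the induced map. Let $\mu$ be a minimal congruence of $\K_1$. Then $\D_1$ maps onto $\K_1/\mu$.

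By smoothness there is $\zeta_2\colon\P_{|d|}\to\D_1$ congruent to $\zeta_1$ modulo $\mu$ with $\zeta_2s_d=\zeta_1s_d$. Since $\zeta_2\ne\zeta_1$ and $s_d$ is \'etale, $\mu$ is non-abelian. Let $\beta\colon\K_1\to\H$ be the primitive quotient given by (C1). Then $\beta\zeta_1\ne\beta\zeta_2$. So $\beta\zeta_1s_d$ is onto by (G2), and it has label $d$ by (G3)(b).

Now $\D_1$ is a subdirect product of $\K_1/\mu$ and $\H$ that is properly contained in their fibre product $\K_1$ over $\Q$. By Fleischer's Lemma \cite[Lemma IV.10.1]{BS} it is their fibre product over a larger quotient of $\H$, that is, over $\H$ itself. Thus $\D_1\cong\K_1/\mu$, and this algebra maps onto $\H$. Hence $\nu(\K)\ge\nu(\K_1)=\nu(\D_1)+1\ge2$. This proves the last assertion and \eqref{it:i1}.

If $\nu(\K)=2$, then the kernel of $\K\to\K_1$ is solvable, and so $\nu(\D)=1$. In the situation of \eqref{it:i2} we have therefore shown the following.
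\begin{itemize}
\item[$(*)$] If the image $\D$ at a vertex $v$ is smaller than the image at an incident edge $e$, then $\nu(\D)=1$. Moreover, for the unique primitive quotient of $\D$ of non-abelian type, the arrow at $v$ points along $e$.
\end{itemize}
In that case every other edge at $v$ has image $\D$, by $(*)$ again. Its far end also has image $\D$, as $\nu(\D)=1$, and the arrow there points back by (G3)(a). Inductively, all images beyond $v$ equal $\D$. So an edge image of maximal size contains all the others.
\end{proof}

\subsection{Rigidity of good systems}

\begin{lem}\label{lem:rigid}
Let $\sS\to\sS'$ be a morphism from a good system to a smooth system that is smooth on the vertex algebras. Let $\pi\colon\K\to\K'$ be an epimorphism of finite algebras. Let $\xi$ be a configuration of $\sS'$ in $\K'$, and let $\eta$ be a configuration of $\sS$ in $\K$ that lifts the restriction of $\xi$.

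Then some lift of $\xi$ to $\K$ restricts to $\eta$.
\end{lem}

\begin{proof}
We use induction on $|K|$. As in Lemma~\ref{lem:crit}, we may assume that $\ker\pi$ is the monolith of $\K$. By the smoothness assumptions,
\begin{itemize}
\item[$(\dagger)$] for any vertex $v$, the restriction to $\sS$ of a lift of $\xi$ can be prescribed at $v$, subject only to compatibility with $\xi$.
\end{itemize}
If the monolith is abelian, then $\eta$ is determined by $\pi\eta$ and one value $\eta_v$, by (G1). So $(\dagger)$ suffices.

Otherwise $\K$ satisfies (T2) or (T3). In case (T3), suppose that no $\eta_e$ is onto. By Lemma~\ref{lem:images}\eqref{it:i2}, $\eta$ takes its values in a proper subalgebra. Since $\K'$ is trivial, the induction hypothesis applies to that subalgebra.

In the remaining cases $\eta$ has a constant image $\D$ with $\nu(\D)\le1$. So does every configuration in $\K$ that has image $\D$ at one vertex. This follows from Lemma~\ref{lem:images}\eqref{it:i1} in case (T2), and from (G2) in case (T3). If $\nu(\D)=0$, then $\eta$ is again determined by one value, and $(\dagger)$ suffices.

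So let $\nu(\D)=1$, and let $\beta\colon\D\to\H$ be the primitive quotient of non-abelian type. By compactness it is enough to find, for each finite subtree $T$, a lift of $\xi$ whose restriction agrees with $\eta$ on $T$.

Follow the arrows of $\beta\eta$ from a vertex of $T$. By (G3)(a) we never turn back, so we reach a centre or leave $T$. In the second case (G3)(c) and smoothness allow us to change $\eta$ outside $T$, within $\D$, so that the next vertex is a centre. This does not change $\pi\eta$, because $\K'$ is solvable and so $\pi\eta$ is determined by one value.

We may thus assume that $\beta\eta$ has a centre $v$. Then $\eta_v$ determines $\beta\eta$. As $\ker\beta$ is solvable, it also determines $\eta$. Now apply $(\dagger)$ at $v$.
\end{proof}

\subsection{Existence of good systems}
Call a system \emph{admissible} if its maps are weakly smooth and its configurations lift along $\pi\colon\H\to\Q$ for every primitive $\H$ of non-abelian type. Smooth systems are admissible.

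\begin{lem}\label{lem:good}
For every admissible system $\sR=(\C',\P'_i,s'_d)$ there are a good system $\sS=(\C,\P_i,s_d)$ and a morphism $(j,j_i)\colon\sR\to\sS$ with the following properties.
\begin{enumerate}
\item\label{it:g1} $j\colon\C'\to\C$ is weakly smooth.
\item\label{it:g2} Let $\H$ be primitive of non-abelian type, and let $\xi$ be a configuration of $\sS$ in $\Q$ with $\xi_v$ onto. Let $\eta$ be a configuration of $\sR$ in $\H$ lifting the restriction of $\xi$. Then $\xi_v$ has a lift $\sigma\colon\C\to\H$ with $\sigma j=\eta_v$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction along the chain; the trivial variety needs no argument. Let $W\subsetneq V$ be a step. Suppose that a good system $\bar\sS=(\bar\C,\bar\P_i,\bar s_d)$ in $W$ and a morphism $(\bar\jmath,\bar\jmath_i)$ have been found for the reduction of $\sR$. We construct $\sS$ and $(j,j_i)$ with these reductions. By Lemma~\ref{lem:crit}, only the conditions involving primitive algebras outside $W$ need to be checked.

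\medskip
\emph{Case 1: the step is abelian.} Let $r$ bound the dimensions of all the spaces $\Der(\C',M)$ and $\Der(\P_i',M)$ for primitive $M\rtimes\Q$. Lift $\bar\jmath$ and $\bar\jmath_i$ to
\[ j^\flat\colon\C'\to\bar\C^\flat,\qquad j_i^\flat\colon\P_i'\to\bar\P_i^\flat \]
by means of $r$-tuples that span these spaces.

Let $d\in\Delta$, $i=|d|$ and $M\in\sM(\bar\P_i)$, given by an epimorphism $\xi\colon\bar\P_i\to\Q$. By (T1) and Lemma~\ref{lem:images}, $\xi\bar s_d$ is onto. So $M$ pulls back to a member of $\sM(\bar\C)$. We now have two $r$-tuples in $\Der(\C',M)$, one from $j^\flat$ and one from $j_i^\flat s_d'$. Both span, since $s_d'$ is weakly smooth. Hence they differ by a matrix in $\mathrm{GL}_r(\End M)$.

These matrices define a lift $s_d^\flat\colon\bar\C^\flat\to\bar\P_i^\flat$ of $\bar s_d$ with $s_d^\flat j^\flat=j_i^\flat s_d'$. By Lemma~\ref{lem:ab}\eqref{it:a1} it induces a bijection on derivations into each $M\in\sM(\bar\P_i)$.

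Take $\C\to\bar\C^\flat$ and $\P_i\to\bar\P_i^\flat$ as in Lemma~\ref{lem:ab}\eqref{it:a3}. By projectivity, lift $j^\flat$ and $j_i^\flat$ to $j\colon\C'\to\C$ and $j_i\colon\P_i'\to\P_i$. Then $j$ is weakly smooth by Lemma~\ref{lem:crit}\eqref{it:c2}. The kernel of $\P_i\to\bar\P_i^\flat$ lies below $\theta_{\P_i}$, so it is abelian. Therefore $s_d^\flat$ lifts to $s_d\colon\C\to\P_i$ with $s_dj=j_is_d'$. By Lemma~\ref{lem:crit} again, $s_d$ is \'etale and smooth. All remaining conditions concern algebras in $W$.

\medskip
\emph{Case 2: the step is non-abelian, with algebra $\H$.} By (T2) or (T3), $\Q$ is solvable. So every epimorphism $\bar\C\to\Q$ extends to a unique configuration of $\bar\sS$, and all its values are onto by Lemma~\ref{lem:images}.

Let $E_0$ be the set of pairs $(\xi_v,\eta_v)$ arising from configurations as in \eqref{it:g2}. It does not depend on $v$. By admissibility every epimorphism $\bar\C\to\Q$ occurs as a first coordinate. The group $\Aut\H$ acts freely on $E:=E_0\times\Aut\H$.

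For $z\in E$ and $d\in\Delta$ choose configurations $\xi,\eta$ that yield the first component of $z$ at $v$. Let $e$ be the edge leaving $v$ in direction $d$, and let $v'$ be its other end. Put $\varepsilon_d(z):=(\xi_e,\eta_e)$. Let $n_d(z)\in E$ have first component $(\xi_{v'},\eta_{v'})$ and the same second component as $z$. As the action is free, these choices can be made equivariantly. Define
\begin{align*}
\Sigma&:=(E\times\{0\})\cup\{(n_d(z),-d):z\in E,\ d\in\Delta\},\\
\Sigma_i&:=\{(z,a,d):(z,a)\in\Sigma,\ d=\pm i,\ a\ne d\}.
\end{align*}
The \emph{$d$-end} of $(z,a,d)$ is $(z,a)$, and its \emph{$(-d)$-end} is $(n_d(z),-d)$.

Each $(z,a)\in\Sigma$ carries maps $\bar\C\to\Q$ and $\C'\to\H$, namely those in the first component of $z$. Each $(z,a,d)\in\Sigma_i$ carries the maps $\bar\P_i\to\Q$ and $\P_i'\to\H$ in $\varepsilon_d(z)$. The maps to $\Q$ define
\[ \C:=\bar\C[\Sigma],\qquad \P_i:=\bar\P_i[\Sigma_i]. \]
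The maps to $\H$ define $j$ and $j_i$. Taking $d$-ends gives a map $\Sigma_{|d|}\to\Sigma$, which defines $s_d$. The equations $s_dj=j_{|d|}s_d'$ hold in every coordinate.

By Lemma~\ref{lem:nonab}, $\Sigma=\Epi(\C,\H)$ and $\Sigma_i=\Epi(\P_i,\H)$. Conditions (G2) and \eqref{it:g2} are now immediate, and so is (G3) with $\lambda(z,a):=a$. In particular, every element of $\Sigma$ is a $d$-end for every $d$. Hence every epimorphism from $\C$ or $\P_i$ onto $\Q$ lifts to $\H$. So these algebras are projective, by Lemmas~\ref{lem:crit}\eqref{it:c1} and~\ref{lem:nonab}\eqref{it:n1}.

It remains to see that $s_d$ is smooth. Let $\xi\colon\P_{|d|}\to\Q$ be onto, and let $\sigma\colon\C\to\H$ lift $\xi s_d$. If $\sigma$ is onto, it is the $d$-end of some element of $\Sigma_{|d|}$. That element lifts $\xi$, because extensions into $\Q$ are unique. Otherwise the image of $\sigma$ lies in $W$ and maps onto $\Q$, and we use the smoothness of $\bar s_d$.
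\end{proof}

\subsection{Amalgamation}
For $g\in G^n$ and $k\ge1$ choose $k\le l\le l'$ with $g_i(\F_k)\le\F_l$ and $g_i(\F_l)\le\F_{l'}$ for all $i$. Let $\sR(g,k)$ be the smooth system with vertex algebra $\F_l$ and all $\P_i=\F_{l'}$, in which $s_i$ is the inclusion and $s_{-i}=g_i|_{\F_l}$. In this system
\begin{equation}\label{eq:R}
s_{-i}(a)=s_i(g_ia)\quad\text{for all }a\in F_k.
\end{equation}

Conversely, let $\sS$ be a smooth system and let $u\colon\C\to\F$ be smooth. By Theorem~\ref{thm:Flim} we can choose smooth $u_i\colon\P_i\to\F$ with $u_is_i=u$, and the open set
\[ U(\sS,u):=\{h\in G^n:h_iu=u_is_{-i}\text{ for all }i\} \]
is non-empty. If $\sR(g,k)\to\sS$ is a morphism with vertex map $j$, then \eqref{eq:R} gives
\begin{equation}\label{eq:real}
h_i(uj(a))=uj(g_ia)\quad\text{for all }h\in U(\sS,u),\ a\in F_k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\eqref{it:ample}]
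We verify the condition in Lemma~\ref{lem:Ros}. Increasing $k$ and shrinking $U$, we may assume that $U$ is the set of tuples that agree with some $g\in G^n$ on $\F_k$.

Apply Lemma~\ref{lem:good} to $\sR(g,k)$ to obtain a good system $\sS$ and a vertex map $j$. As $\sR(g,k)$ is smooth, every lift at a single vertex extends to a configuration. So $j$ is smooth by Lemma~\ref{lem:crit}\eqref{it:c3}. Choose a smooth $u\colon\C\to\F$ such that $uj$ is the inclusion. By \eqref{eq:real}, $U':=U(\sS,u)$ is contained in $U$.

Let $U_1,U_2\subseteq U'$ be non-empty and open. For $t=1,2$ we may assume that $U_t$ is the set of tuples that agree with some $h^t$ on $\F_p$, where $\F_p$ contains the images of $u$ and all $u_i$. Put $\sS_t:=\sR(h^t,p)$. Since $h^t\in U'$, the maps $u,u_i$ form a morphism $\sS\to\sS_t$.

Let $\sR$ be the pushout of these two morphisms, formed algebra by algebra. Its algebras are projective because $u$ and the $u_i$ are smooth. Its configurations are the pairs of configurations of $\sS_1$ and $\sS_2$ with the same restriction to $\sS$.

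The maps of $\sR$ are weakly smooth. Indeed, a lifting problem with abelian kernel can be solved in $\sS_1$ and in $\sS_2$ separately, and the two solutions agree on $\sS$ because its maps are \'etale. Further, Lemma~\ref{lem:rigid} shows the following.
\begin{itemize}
\item[$(\ddagger)$] If $\xi$ is a configuration of $\sR$ in $\Q$, then every lift to $\H$ of its restriction to $\sS_1$ or to $\sS_2$ extends to a lift of $\xi$.
\end{itemize}
In particular $\sR$ is admissible.

Lemma~\ref{lem:good} now gives a morphism from $\sR$ to a good system $\sS^*$, with vertex algebra $\C^*$. Let $j^t$ be the vertex map of the composite $\sS_t\to\sR\to\sS^*$. It is weakly smooth by Lemma~\ref{lem:good}\eqref{it:g1}. So it is smooth by $(\ddagger)$, Lemma~\ref{lem:good}\eqref{it:g2} and Lemma~\ref{lem:crit}\eqref{it:c3}. Moreover $j^1$ and $j^2$ agree on $u(\C)$, which contains $\F_k$.

By Theorem~\ref{thm:Flim} there are a smooth $v\colon\C^*\to\F$ such that $vj^1$ is the inclusion, and $\alpha\in G$ extending $vj^2$. Then $\alpha\in G_k$. Take any $h\in U(\s S^*,v)$. By \eqref{eq:real} we have $h\in U_1$ and $\alpha^{-1}h\alpha\in U_2$, as required.
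\end{proof}

\section{Finite simple groups}\label{sec:simple}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(1) We show that $V$ is thin. A permutation group of degree at most $9$ has at most one non-abelian composition factor. The same holds for all subgroups of $\mathrm{PSL}_2(q)$, $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, by induction using the lists of maximal subgroups in \cite[Chapter 8]{BHR}. In these cases $V$ is thin by (C3).

Let $\A$ be $G_2(q)$ or ${}^3D_4(q)$. By the lists in the same chapter, each subgroup $\K$ of $\A$ satisfies one of the following:
\begin{itemize}
\item all subgroups of $\K$ have $\nu\le1$;
\item modulo a central subgroup of order at most $2$, the group $\K$ embeds into $\mathrm{PGL}_2(q^3)\times\mathrm{PGL}_2(q^3)$;
\item $\K$ is a simple group $G_2(q_0)$ or ${}^3D_4(q_0)$.
\end{itemize}
In particular $\nu(\K)\le2$.

Now let $\H\in V$ be finite with monolith $\mu$. Then $\H/(0:\mu)$ is the group induced on a chief factor by some $\F_k$. Since $\F_k$ is a subdirect product of subgroups of $\A$, the Jordan--H\"older Theorem shows that it is also the group induced on a chief factor by some $\K\le\A$. In the first two cases all subgroups of this group have $\nu\le1$, which gives (T1) or (T2). In the third case we have (T3). So Theorem~\ref{thm:main}\eqref{it:ample} applies.

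(2) By Theorem~\ref{thm:main}\eqref{it:meagre} it suffices to find a section of $\A$ with a non-abelian chief factor that is not simple. The subgroup $(S_5\wr C_2)\cap A_{10}$ of $A_{10}$ has the chief factor $A_5\times A_5$. This settles the alternating groups of degree at least $10$. It also settles the groups of twisted rank at least $10$, whose Weyl groups have $A_{10}$ as a section.

Every remaining group has $q\ge4$ and has $\mathrm{PSp}_4(q)$ as a section. For the classical groups this follows from $\mathrm{Sp}_4(q)\le\mathrm{SL}_4(q)$, $\mathrm{Sp}_4(q)\le\mathrm{SU}_4(q)$ and $\mathrm{PSp}_4(q)\cong\Omega_5(q)$. The groups of types $F_4$, $E_6$, ${}^2E_6$, $E_7$ and $E_8$ involve $\mathrm{P}\Omega_8^+(q)$, and ${}^2F_4(q)$ contains $\mathrm{Sp}_4(q)$. Finally, the image of $\mathrm{SL}_2(q)\wr C_2$ in $\mathrm{PSp}_4(q)$ has the chief factor $\mathrm{PSL}_2(q)\times\mathrm{PSL}_2(q)$.
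\end{proof}

\end{document}
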